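\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\len}{\mathsf{len}}
\newcommand{\e}{\varepsilon}

\title{\bf A short proof of dimension reduction for trees in $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, de Mesmay, and Moharrami proved that tree metrics on $n$ points embed into
$\ell_1^{C(\e)\log n}$ with distortion $1+\e$, where
$C(\e)=O(\e^{-4}\log\frac1\e)$. We give a short, self-contained proof, which
also improves the bound to $C(\e)=O(\e^{-2}\log\frac1\e)$. This is optimal up
to a factor $O(\log^2\frac1\e)$. The proof splits the edge lengths greedily
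among dyadic scales, and then applies one averaging argument to each scale
separately.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Consider a finite tree $T=(V,E)$ whose edges have lengths
$\len:E\to[0,\infty)$, and write $d_T(x,y)$ for the total length of the path
joining $x$ to $y$. We call $(V,d_T)$ a \emph{tree metric}; distinct vertices
may be at distance zero. Let $\ell_1^k$ denote $(\R^k,\|\cdot\|_1)$. A map
$F:V\to\ell_1^k$ is a \emph{$D$-embedding} if, after rescaling,
\[
d_T(x,y)/D\le\|F(x)-F(y)\|_1\le d_T(x,y)\qquad\text{for all }x,y\in V.
\]
Giving each edge its own coordinate produces an isometry with $k=|V|-1$. Our
subject is the number of coordinates that can be saved by allowing $D=1+\e$.

\subsection{Dimension reduction in $\ell_1$}

In Euclidean space, $O(\e^{-2}\log n)$ dimensions always suffice to represent
$n$ points with distortion $1+\e$ \cite{JL84}. The analogous statement for
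$\ell_1$ is false: Brinkman and Charikar \cite{BC05} found $n$-point subsets
that need dimension $n^{\Omega(1/D^2)}$ at distortion $D$.

Trees are much better behaved. Work of Charikar and Sahai \cite{CS02},
sharpened by Gupta, gives $(1+\e)$-embeddings in dimension
$O(\e^{-2}\log^2n)$. The correct dependence on $n$ was obtained by Lee,
de Mesmay, and Moharrami \cite[Theorem 1.1]{LMM13}, whose bound is
$O(\e^{-4}\log\frac1\e\cdot\log n)$. Theirs is the only earlier proof that we
know of. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\e\in(0,\frac12]$ and $n\ge2$. Any tree metric on $n$ points has a
$(1+\e)$-embedding into $\ell_1^k$, where
$k=O(\e^{-2}\log\frac1\e\cdot\log n)$.
\end{theorem}

Larger values of $\e$ are covered by the case $\e=\frac12$. Lee and Moharrami
\cite{LM13} showed that for $\e<\frac1{16}$ and $n\ge\e^{-2}$, the $n$-point
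star requires $k=\Omega\big(\log n/(\e^2\log\frac1\e)\big)$. In this range,
Theorem~\ref{thm:main} is therefore tight up to a factor $O(\log^2\frac1\e)$.
Its proof is completed in Section~\ref{sec:embedding} and uses no outside
results.

\subsection{Notation}

Logarithms are in base $2$, $[m]=\{1,\dots,m\}$, and $\Z_t=\Z/t\Z$. Trees have
a root $r$, and $p(v)$ is the parent of $v\ne r$. The subtree rooted at $v$ is
$T_v$, and $|T_v|$ is its number of vertices. A vertex counts as its own
ancestor, and two vertices are \emph{incomparable} if neither is an ancestor
of the other. A function $\tau:V\to\R$ is \emph{monotone} if
$\tau(p(v))\le\tau(v)$ for all $v\neq r$. We will use the identity
\begin{equation}\label{eq:overlap}
\|X-Y\|_1=\|X\|_1+\|Y\|_1-2\sum_z\min\{X(z),Y(z)\},
\end{equation}
valid for vectors $X,Y$ with non-negative entries.

\subsection{Proof outline and related work}

Our embedding $F$ assigns to each edge a non-negative vector whose norm is the
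length of the edge, and adds these vectors along the path from the root. If
$u$ is the lowest common ancestor of $x$ and $y$, then by \eqref{eq:overlap}
all of the contraction comes from the overlap of $F(x)-F(u)$ with $F(y)-F(u)$.

\medskip\noindent{\bf Re-randomization.}
The coordinates are grouped into \emph{slots}. At a single scale, a monotone
function $\tau$ records how many slots have been filled, and a label in $\Z_t$,
with $t$ of order $1/\e$, selects the coordinate used in each slot. We need
labels that rarely agree on diverging paths. Such a labeling is a form of
Schulman's tree codes \cite{Sch96}. Like \cite{LMM13}, we use his idea of
labeling the subtrees inductively and then randomly permuting the labels on
each. We select the permutations slot by slot, with an exponential potential in
the style of Erd\H{o}s and Selfridge \cite{ES73}. This works on any tree,
however unbalanced: the number of agreements between $x$ and $y$ is at most an
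$O(1/t)$ fraction of the slots, plus the error term
\begin{equation}\label{eq:error}
\Lambda(x,y)=\log\frac{|T_u|^2}{|T_x|\,|T_y|}\,.
\end{equation}

\medskip\noindent{\bf Scale selection.}
Each edge spends its length on slots of size $2^i$, $i\in\Z$, taking the
smallest available size first. On arrival at $v$, at most $t\log(n/|T_v|)$
slots of each size may be in use. The greedy rule and the logarithmic budget
are adapted from the scale selectors of \cite[Section 4]{LMM13}. Those take
integer values and are attached to a decomposition of the tree into paths.
Ours take real values and are defined one edge at a time.

\medskip\noindent{\bf Decoupling the scales.}
The main simplification comes from the following fact. A path can use scale $i$
only after exhausting its budget at scale $i-1$, and so the error
\eqref{eq:error} incurred at scale $i$ is at most $1/t$ times the number of
slots that the two paths fill at scale $i-1$ (Lemma~\ref{lem:pay}). The same
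charge absorbs all losses from partly filled slots. Each scale can thus be
labeled with no regard to the others, and the errors simply add up. To keep the
dimension bounded, scales that are congruent modulo $\log t$ share their
coordinates. This device appears in \cite[Section 3.2]{LMM13} and goes back to
Assouad \cite{Ass83}.

Several parts of the argument in \cite{LMM13} are then unnecessary: the
monotone colorings, the preliminary embedding into a product of trees, the
choice of good subpaths and of representative vertices, and the concentration
estimates.

\section{Warm-up: A single scale}\label{sec:single}

\subsection{The labeling lemma}

Think of a vertex $v$ as having filled the interval $[0,\tau(v)]$, and of slot
$j$ as the interval $[j-1,j]$. Part (a) below says that the label of a slot
never changes once the slot has been entered. Part (b) concerns the slots that
two paths both enter after they separate.

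\begin{lemma}\label{lem:labels}
Let $T=(V,E)$ be a rooted tree, let $m,t$ be positive integers, and let
$\tau:V\to[0,m]$ be monotone. There are maps
$\sigma_1,\dots,\sigma_m:V\to\Z_t$ with the following properties.
\begin{enumerate}
\item[(a)] If $\tau(v)>j-1$, then $\sigma_j$ is constant on $T_v$.
\item[(b)] Let $x,y$ be incomparable, with lowest common ancestor $u$, and put
\[
J=\big\{j\in[m]:\ \tau(u)\le j-1<\min\{\tau(x),\tau(y)\}\big\}.
\]
Then, with $\Lambda$ as in \eqref{eq:error},
\[
\#\{j\in J:\sigma_j(x)=\sigma_j(y)\}\le\frac{2|J|}t+\Lambda(x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|V|$; a single vertex is trivial. Call the subtrees rooted
at the children of $r$ \emph{branches}. Label each branch by the inductive
hypothesis, and put $\sigma_j(r)=0$ for all $j$.

Let $j_0=\lceil\tau(r)\rceil$. For $j\le j_0$, reset $\sigma_j$ to be
identically zero; such a $j$ belongs to none of the sets $J$, since
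$j-1<\tau(r)$. For $j>j_0$, we will shift $\sigma_j$ on each branch by a
constant in $\Z_t$. Whatever the shifts are, (a) holds, and (b) holds for pairs
inside one branch. It remains to handle pairs in different branches, for which
$u=r$.

For $j_0\le j\le m$, let $Q_j$ be the set of ordered pairs $(x,y)$ in different
branches with $\tau(x),\tau(y)>j-1$, and define
\[
Z_j(x,y)=\#\{l:\ j_0<l\le j,\ \sigma_l(x)=\sigma_l(y)\},
\qquad
\Phi_j=\sum_{(x,y)\in Q_j}2^{Z_j(x,y)}.
\]
Then $\Phi_{j_0}\le|V|^2$. Suppose that $j>j_0$ and that the shifts in the
earlier slots have been fixed. Choose those in slot $j$ uniformly at random,
independently for each branch. Every pair in $Q_j$ has
$\sigma_j(x)=\sigma_j(y)$ with probability $1/t$, and $Q_j\subseteq Q_{j-1}$,
so
\[
\E\,\Phi_j=\Big(1+\frac1t\Big)\sum_{(x,y)\in Q_j}2^{Z_{j-1}(x,y)}
\le\Big(1+\frac1t\Big)\Phi_{j-1}.
\]
Fix shifts for which $\Phi_j$ is at most its expectation. In this way we obtain
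$\Phi_j\le(1+1/t)^{j-j_0}|V|^2$ for every $j\ge j_0$.

Now let $x,y$ lie in different branches, and take
$j=\lceil\min\{\tau(x),\tau(y)\}\rceil$, so that $J=\{j_0+1,\dots,j\}$. All
pairs in $T_x\times T_y$ belong to $Q_j$, and by (a) they have the same value
of $Z_j$. Hence
\[
|T_x|\,|T_y|\,2^{Z_j(x,y)}\le\Phi_j\le(1+1/t)^{|J|}\,|V|^2.
\]
Taking logarithms and using $\log(1+1/t)\le2/t$ gives (b).
\end{proof}

\subsection{Complete $k$-ary trees}

One scale is enough to recover the sharper bound for complete trees, which is
proved in \cite[Section 2]{LMM13} by the Lov\'asz Local Lemma. This
illustration is not used later.

\begin{corollary}
For $\e\in(0,1]$, $k\ge2$, and $h\ge1$, the complete $k$-ary tree of height $h$
with unit edge lengths has a $(1+\e)$-embedding into $\ell_1$ of dimension
$O(\e^{-2}h\log k)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:labels} with $t=\lceil12/\e\rceil$,
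$q=\lceil t\log k\rceil$, $m=qh$, and $\tau(v)=q\,d_T(r,v)$. Let
$g(v)\in\R^{[m]\times\Z_t}$ have the entry $1/q$ at $(j,\sigma_j(v))$ for each
$j\le\tau(v)$, and zeros elsewhere. By (a), $g$ preserves distances between
comparable vertices. If $x,y$ are incomparable with lowest common ancestor $u$,
let $x',y'$ be their ancestors at distance $l=\min\{d_T(u,x),d_T(u,y)\}$ below
$u$. Since $|T_u|/|T_{x'}|=|T_u|/|T_{y'}|\le2k^l$, we have
$\Lambda(x',y')\le4ql/t$. So (b), applied to $x',y'$, allows at most $6ql/t$
agreements. By \eqref{eq:overlap} each of them costs $2/q$, and therefore
$0\le d_T(x,y)-\|g(x)-g(y)\|_1\le12l/t\le\frac\e2\,d_T(x,y)$.
\end{proof}

\section{Scale assignment}\label{sec:scales}

From now on, $T=(V,E)$ is a rooted tree with $n\ge2$ vertices and arbitrary
edge lengths. Fix an integer $K\ge1$, let $t=2^K$, and define the \emph{budget}
\[
\varphi(v)=t\log\frac n{|T_v|}\,.
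\]
Note that $\varphi(r)=0$, and that $\varphi(v)>\varphi(p(v))$ for $v\ne r$.

\subsection{The greedy rule}

\begin{lemma}\label{lem:scales}
There are monotone functions $\{\tau_i:V\to[0,\infty)\}_{i\in\Z}$ such that the
following hold.
\begin{enumerate}
\item[(a)] For each $v\in V$, we have $\tau_{i+1}(v)\le\tau_i(v)\le\varphi(v)$
for all $i$, and $\tau_i(v)=0$ for all large $i$.
\item[(b)] For $v\ne r$, we have
$\sum_{i\in\Z}2^i\big(\tau_i(v)-\tau_i(p(v))\big)=\len(p(v),v)$.
\item[(c)] If $v\ne r$ and $\tau_l(v)>\tau_l(p(v))$, then
$\tau_i(v)=\varphi(v)$ for all $i<l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_i(r)=0$ for all $i$, and work downward from the root. Let $v$ have
parent $w$, and let $L=\len(w,v)$. If $L=0$, set $\tau_i(v)=\tau_i(w)$ for all
$i$. Otherwise, consider the room available below scale $l$,
\[
S_l=\sum_{i<l}2^i\big(\varphi(v)-\tau_i(w)\big).
\]
Since $0<2^l(\varphi(v)-\varphi(w))\le S_l\le2^l\varphi(v)$, there is an
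$l\in\Z$ with $S_l<L\le S_{l+1}$. Set
\[
\tau_i(v)=
\begin{cases}
\varphi(v) & i<l,\\
\tau_l(w)+2^{-l}(L-S_l) & i=l,\\
\tau_i(w) & i>l.
\end{cases}
\]
The choice of $l$ gives $\tau_l(w)<\tau_l(v)\le\varphi(v)$. Monotonicity and
(a) follow from this and from (a) at $w$, while (b) and (c) can be read off
from the definition.
\end{proof}

\subsection{Charging to the previous scale}

For vertices $x,y$ with lowest common ancestor $u$, the amount of scale $i$
used on the path between them is
\[
D_i=D_i(x,y)=\big(\tau_i(x)-\tau_i(u)\big)+\big(\tau_i(y)-\tau_i(u)\big)\ge0.
\]
Summing Lemma~\ref{lem:scales}(b) along this path shows that
\begin{equation}\label{eq:sum}
\sum_{i\in\Z}2^iD_i=d_T(x,y).
\end{equation}

\begin{lemma}\label{lem:pay}
Let $x,y$ have lowest common ancestor $u$, and let $i\in\Z$. Suppose that
$\tau_\alpha(x)>\tau_\alpha(u)$ and $\tau_\beta(y)>\tau_\beta(u)$ for some
$\alpha,\beta\ge i$. Then there are incomparable ancestors $x'$ of $x$ and $y'$
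of $y$, again with lowest common ancestor $u$, such that
$\tau_i(x')=\tau_i(x)$, $\tau_i(y')=\tau_i(y)$, and
\[
2\le\Lambda(x',y')\le\frac{D_{i-1}(x,y)}t\,.
\]
\end{lemma}

\begin{proof}
On the path from $u$ down to $x$, take the last edge along which some $\tau_l$
with $l\ge i$ increases, and let $x'$ be its lower endpoint. Then
$\tau_i(x')=\tau_i(x)$, and $\tau_{i-1}(x')=\varphi(x')$ by
Lemma~\ref{lem:scales}(c). As $\tau_{i-1}(u)\le\varphi(u)$, we get
\[
t\log\frac{|T_u|}{|T_{x'}|}=\varphi(x')-\varphi(u)
\le\tau_{i-1}(x')-\tau_{i-1}(u)\le\tau_{i-1}(x)-\tau_{i-1}(u).
\]
Define $y'$ in the same way, and add the two inequalities to obtain
$t\Lambda(x',y')\le D_{i-1}$. Finally, $x'$ and $y'$ lie under different
children of $u$. Thus $|T_{x'}|+|T_{y'}|\le|T_u|$, which implies
$|T_{x'}|\,|T_{y'}|\le|T_u|^2/4$, that is, $\Lambda(x',y')\ge2$.
\end{proof}

\section{The embedding}\label{sec:embedding}

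\subsection{The construction}

Let $m=\lceil t\log n\rceil$, so that every $\tau_i$ takes values in $[0,m]$.
For each $i\in\Z$, let $\sigma_{i1},\dots,\sigma_{im}$ be the labels that
Lemma~\ref{lem:labels} provides for $\tau_i$. The target space has coordinates
indexed by $[m]\times\Z_K\times\Z_t$, with standard basis
$\{\mathbf e(j,b,s)\}$. The coordinates with first index $j$ form
\emph{slot $j$}. Writing $\theta_j(a)$ for the length of $[0,a]\cap[j-1,j]$, we
define
\[
F_i(v)=2^i\sum_{j=1}^m\theta_j(\tau_i(v))\;
\mathbf e\big(j,\ i\bmod K,\ \sigma_{ij}(v)\big),
\qquad
F(v)=\sum_{i\in\Z}F_i(v).
\]
The series converges by Lemma~\ref{lem:scales}(a), because
$\|F_i(v)\|_1=2^i\tau_i(v)$.

\begin{observation}\label{obs:increment}
If $u$ is an ancestor of $x$, then $F_i(x)-F_i(u)$ is non-negative and has norm
$2^i(\tau_i(x)-\tau_i(u))$. Its only possible non-zero entry in slot $j$ is at
$(j,\,i\bmod K,\,\sigma_{ij}(x))$. This entry is at most $2^i$, and it vanishes
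unless $\tau_i(u)<j<\tau_i(x)+1$.
\end{observation}

\begin{proof}
If $\theta_j(\tau_i(u))>0$, then $\sigma_{ij}(u)=\sigma_{ij}(x)$ by
Lemma~\ref{lem:labels}(a). So in all cases, the part of $F_i(x)-F_i(u)$ in slot
$j$ is the stated basis vector multiplied by
$2^i(\theta_j(\tau_i(x))-\theta_j(\tau_i(u)))$. This coefficient is $2^i$ times
the length of $[\tau_i(u),\tau_i(x)]\cap[j-1,j]$.
\end{proof}

\subsection{The distortion analysis}

Fix $x,y\in V$ with lowest common ancestor $u$, and put
\[
X_i=F_i(x)-F_i(u),\qquad Y_i=F_i(y)-F_i(u),\qquad
X=\sum_{i\in\Z}X_i,\qquad Y=\sum_{i\in\Z}Y_i.
\]
These vectors are non-negative, and $\|X\|_1+\|Y\|_1=d_T(x,y)$ by
Observation~\ref{obs:increment} and \eqref{eq:sum}.

Call a coordinate $z$ \emph{shared} if $X(z)>0$ and $Y(z)>0$. For such a
coordinate, let
\[
\alpha(z)=\max\{i:X_i(z)>0\},\qquad\beta(z)=\max\{i:Y_i(z)>0\}.
\]
Both maxima exist by Lemma~\ref{lem:scales}(a), and
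$\alpha(z)\equiv\beta(z)\pmod K$ by construction. The \emph{level} of $z$ is
$\min\{\alpha(z),\beta(z)\}$. At a shared coordinate of level $i$, we have
$\min\{X(z),Y(z)\}\le\sum_{l\le i}2^l=2^{i+1}$. So if $N_i$ denotes the number
of shared coordinates of level $i$, then \eqref{eq:overlap} gives
\begin{equation}\label{eq:loss}
0\le d_T(x,y)-\|F(x)-F(y)\|_1\le4\sum_{i\in\Z}2^iN_i.
\end{equation}

\begin{lemma}\label{lem:count}
For every $i\in\Z$,
\[
N_i\le\frac{D_i+4D_{i-1}}t+D_{i+K}.
\]
\end{lemma}

We first deduce the main theorem from this estimate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count} and \eqref{eq:sum},
\[
\sum_{i\in\Z}2^iN_i\le\Big(\frac1t+\frac8t+\frac1{2^K}\Big)d_T(x,y)
=\frac{10}t\,d_T(x,y).
\]
Hence \eqref{eq:loss} shows that for all $x,y\in V$,
\[
\Big(1-\frac{40}t\Big)d_T(x,y)\le\|F(x)-F(y)\|_1\le d_T(x,y).
\]
Choose $K$ so that $80/\e\le t<160/\e$. Then
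$1-40/t\ge1-\e/2\ge1/(1+\e)$, and the dimension is
$mKt=\lceil t\log n\rceil\,t\log t=O(\e^{-2}\log\frac1\e\cdot\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We may assume that $N_i>0$. Then $X_\alpha\ne0$ and $Y_\beta\ne0$ for some
$\alpha,\beta\ge i$, so Lemma~\ref{lem:pay} applies; let $x',y'$ be the
vertices it supplies. A shared coordinate $z$ of level $i$ falls into one of
three cases. Within each case, Observation~\ref{obs:increment} shows that $z$
is determined by its slot $j$, so it is enough to count slots.

\medskip\noindent{\bf Case I: $\alpha(z)=\beta(z)=i$.}
By Observation~\ref{obs:increment}, we have $\sigma_{ij}(x)=\sigma_{ij}(y)$ and
\[
\tau_i(u)<j,\qquad
j-1<\min\{\tau_i(x),\tau_i(y)\}=\min\{\tau_i(x'),\tau_i(y')\}.
\]
Lemma~\ref{lem:labels}(a) then gives $\sigma_{ij}(x')=\sigma_{ij}(y')$. At most
one slot satisfies $j-1<\tau_i(u)<j$. All the others lie in the set $J$ that
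Lemma~\ref{lem:labels}(b) associates with $\tau_i$ and the pair $x',y'$, and
\[
|J|\le\min\{\tau_i(x),\tau_i(y)\}-\tau_i(u)+1\le\frac{D_i}2+1.
\]
By Lemmas~\ref{lem:labels}(b) and~\ref{lem:pay}, and since $t\ge2$, the number
of slots in this case is at most
\[
1+\frac{2|J|}t+\Lambda(x',y')\le2+\frac{D_i+D_{i-1}}t\,.
\]

\medskip\noindent{\bf Case II: $\alpha(z)=i$ and $\beta(z)\ge i+K$.}
Apply Observation~\ref{obs:increment} to $X_i$ and to $Y_{\beta(z)}$. Together
with Lemma~\ref{lem:scales}(a), it yields
\[
\tau_{i+K}(u)\le\tau_i(u)<j<\tau_{\beta(z)}(y)+1\le\tau_{i+K}(y)+1.
\]
At most $\tau_{i+K}(y)-\tau_{i+K}(u)+2$ integers $j$ lie in this range.

\medskip\noindent{\bf Case III: $\beta(z)=i$ and $\alpha(z)\ge i+K$.}
By symmetry, there are at most $\tau_{i+K}(x)-\tau_{i+K}(u)+2$ slots.

\medskip
Adding the three counts, we find that
\[
N_i\le6+\frac{D_i+D_{i-1}}t+D_{i+K}.
\]
Lemma~\ref{lem:pay} also gives $6\le3D_{i-1}/t$, which completes the proof.
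\end{proof}

\end{document}
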